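# On the Descriptive Complexity of Finite Groups modulo the Frattini Subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we ask how much of a finite group can be described with counting and a bounded number of variables. Our main result is that fixed-point logic with counting (FPC) defines, in every finite group $G$, an ordered copy of the Frattini quotient $G/\Phi(G)$. Hence the Weisfeiler–Leman (WL) algorithm of one fixed dimension determines $G/\Phi(G)$ up to isomorphism, and FPC captures polynomial time on groups with trivial Frattini subgroup.

We then determine the WL-dimension of every class of finite groups closed under subgroups, quotients, and direct products. It is bounded if all Sylow subgroups are Abelian, and it is $\Theta(\log n)$ otherwise. The lower bound already holds when the Frattini subgroup has constant order. The same examples separate the first two levels of Hella's hierarchy of pebble games on groups.

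## 1 Introduction

Two questions drive the descriptive complexity of isomorphism problems. Which structures are identified by counting logic with few variables, or equivalently by low-dimensional Weisfeiler–Leman (WL)? And on which classes does fixed-point logic with counting (FPC) express every polynomial-time property? Cai, Fürer, & Immerman [CFI92] showed that both fail on general graphs. Grohe [Gro17] showed that both succeed on every graph class with an excluded minor.

Brachter & Schweitzer [BS20] began the corresponding study of finite groups. Grochow & Levet [GL23] proved that groups without Abelian normal subgroups are identified with $O(1)$ pebbles in Hella's 2-ary game [Hel96]. That game is powerful enough to solve Graph Isomorphism outright. They asked what happens in the 1-ary game, which corresponds to ordinary WL, and whether the two games are equivalent on groups.

**Main Results.** The Frattini subgroup $\Phi(G)$ is the intersection of the maximal subgroups of $G$. We show that everything above it is accessible to FPC.

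**Theorem 1.1.** *There is an FPC interpretation that defines, in every finite group $G$, a group on an initial segment of the integers that is isomorphic to $G/\Phi(G)$.*

**Corollary 1.2.** *There is an absolute constant $k$ such that:*

- *(a) if $k$-dimensional WL does not distinguish $G$ from $H$, then $G/\Phi(G)\cong H/\Phi(H)$;*
- *(b) every group with $\Phi(G)=1$ has WL-dimension at most $k$.*

*Moreover, FPC captures polynomial time on the groups with $\Phi(G)=1$.*

**Remark 1.3.** The groups with $\Phi(G)=1$ include all groups without Abelian normal subgroups and all primitive permutation groups. They also include every $V\rtimes H$ with $V$ a faithful completely reducible module, so every finite group is a quotient of one. For arbitrary $G$, part (a) shows that WL determines the minimum number of generators and the number of maximal subgroups of each index.

Our second result is a dichotomy. A *pseudovariety* is a class of finite groups closed under subgroups, quotients, and finite direct products.

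**Theorem 1.4.** *Let $\mathcal V$ be a pseudovariety.*

- *(a) If all groups in $\mathcal V$ have Abelian Sylow subgroups, then their WL-dimension is bounded by an absolute constant.*
- *(b) Otherwise, the largest WL-dimension of a group in $\mathcal V$ of order at most $n$ is $\Theta(\log n)$.*

Part (a) includes the coprime extensions of Abelian groups by Abelian groups, about which [GL23] also asks. Part (b) comes from the next theorem. It shows that Cor. 1.2(b) fails even for Frattini subgroups of constant order, and that the 1-ary and 2-ary games are not equivalent.

**Theorem 1.5.** *For every prime $p$ and every $d\ge 264$, there are non-isomorphic groups $G,H$ of order $p^{4d+33}$ and class $2$, with Frattini subgroups of order $p^{33}$, such that:*

- *(a) Duplicator wins the 1-ary game with $\lfloor d/264\rfloor$ pebbles;*
- *(b) Spoiler wins the 2-ary game with $35$ pebbles in $18$ rounds.*

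The proof of Thm. 1.1 has three steps. In Section 3, we canonize group codes in FPC, provided that sets of coordinates can be named by single elements. In Section 4, we order any minimal normal subgroup using two global parameters and boundedly many parameters from the subgroup itself. In Section 5, we define $\Phi(G)$ and present $G/\Phi(G)$ as a code.

**Further Related Work.** For groups without Abelian normal subgroups, the best published bound on the WL-dimension is $O(\log\log n)$, due to Brachter [Bra23]. Grochow, Johnson, & Levet [GJL25] obtained the same bound without counting. Brachter & Schweitzer [BS22] showed that WL detects the center, the Fitting subgroup, the solvable radical, and the socle. Grochow & Levet [GL26] bounded the WL-dimension of coprime extensions of an Abelian group by an $O(1)$-generated group.

On the algorithmic side, polynomial-time isomorphism tests were given for groups without Abelian normal subgroups [BCQ12] and for solvable groups with Abelian Sylow subgroups [Skr26]. A recent test for all groups is due to Qiao & Zhang (see [ZWZ26]). Such algorithms make arbitrary choices, and so do not give definability results.

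We borrow several ideas. The dynamic programming in Section 3 follows Luks [Luk99] and the twisted code equivalence algorithm of [BCQ12]. The contraction and grid colorings in Lem. 3.3 adapt arguments of Duyan, Halasi, & Maróti [DHM18]. Pebbling a product to name an element in each direct factor comes from [GL23]. Prop. 5.2 uses Gaschütz's idea of a crown. Duplicator's strategy in Section 7 is a tensor analogue of the local consistency argument for linear equations [Gri01].

## 2 Preliminaries

**Groups.** All groups are finite. We write $F(G)$ for the Fitting subgroup and $E(G)$ for the product of the components (the subnormal quasisimple subgroups). If $P$ acts on $X$ and $B\subseteq X$, then $P_B$ is the setwise stabilizer of $B$, and $P^B$ is the group that $P_B$ induces on $B$. The stabilizer of a coloring $\kappa$ is $P_\kappa$. A module is *homogeneous* if it is a direct sum of isomorphic irreducible modules. We use Clifford's theorem freely.

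We also use the standard facts about $\Phi(G)$ [DH92, Ch. A]:

- $\Phi(G)\le F(G)$ and $F(G/\Phi(G))=F(G)/\Phi(G)$.
- $\Phi(G/N)=\Phi(G)/N$ for normal $N\le\Phi(G)$.
- A minimal normal subgroup lies in $\Phi(G)$ exactly when it is Abelian and has no complement.
- If $\Phi(G)=1$, then $F(G)$ is the product of the Abelian minimal normal subgroups, and it has a complement.

The following results depend on the Classification of Finite Simple Groups.

**Theorem 2.1.**

- *(a)* [DHM18, Thm. 2.8] *Suppose $K\le\mathrm{Sym}(B)$ has a transitive normal subgroup that is a direct product of isomorphic simple groups. Then $K\ge \mathrm{Alt}(B)$, or some $12$-coloring of $B$ has trivial stabilizer in $K$.*
- *(b)* [DVL95] *If $S$ is non-Abelian simple, $S\le K\le\mathrm{Aut}(S)$, and $K/S$ is $2$-generated, then $K$ is $2$-generated.*
- *(c)* [GKKL07] *If $N$ is a faithful irreducible module for $H$, then $\dim H^2(H,N)\le 18.5\dim N$.*

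By Gaschütz's lemma on lifting generators [Gas55], part (b) has the following consequence. Any two cosets of $S$ in $\mathrm{Aut}(S)$ have representatives that generate a group containing $S$.

**Pebble games.** The $q$-ary $k$-pebble game is played on groups $G,H$ of equal order. In each round, Spoiler lifts at most $q$ of the $k$ pebble pairs, and Duplicator chooses a bijection $f\colon G\to H$. Spoiler then places each lifted pair on some $(g,f(g))$. He wins if the pebbled map does not extend to an isomorphism between the subgroups generated by the pebbled elements. This is Version II of [BS20, GL23].

The *WL-dimension* of $G$ is the least $k$ such that Spoiler wins the 1-ary $(k+1)$-pebble game against every $H\not\cong G$. It is $O(\log|G|)$, as Spoiler can pebble a generating set. If a fixed FPC formula defines a string in every group, then there is a $k$ such that two groups yield the same string whenever Duplicator wins the 1-ary $k$-pebble game on them [Hel96, Ott97].

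**Definability.** *Definable* means definable by a fixed FPC formula from a bounded number of parameters. A set is *ordered* if a linear order on it is definable for some choice of the parameters. In FPC we may form quotients, iterate polynomially often, and treat all members of a definable family at once. We may also run any polynomial-time algorithm on ordered data, by the Immerman–Vardi theorem. When several parameter choices give valid ordered outputs, we take the lexicographically least. See [Gro17, Ott97] for these conventions.

We use four routine facts.

- **(D1)** The subgroup generated by a definable set is definable. If the set is ordered, so is the subgroup: repeatedly append new products, sorted by the least pair producing them. The same holds for the submodule generated by ordered vectors under ordered operators.
- **(D2)** Normal closures, centralizers, normalizers, minimal normal subgroups, and $F(G)$ are definable. So are the components, which are $2$-generated.
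- **(D3)** An assignment $u\mapsto v$ extends to a homomorphism of cyclic modules exactly when $(u,v)$ generates the graph of a function. Hence isomorphism of irreducible modules is definable, as are the homogeneous components of a semisimple module.
- **(D4)** Let $N=\prod_{x\in X}N_x$ be a definable direct decomposition into nontrivial factors. The projections are definable, so one parameter in $N$ supplies an independent parameter in every $N_x$. Every subset of $X$ is the support of an element, so the power set of $X$ is definable.

An *object* on an $m$-element set $X$ is built from points of $X$ and integers by forming tuples and sets. A *copy* is its image under a bijection $X\to[m]$.

**Theorem 2.2** (Schweitzer & Wiebking [SW19]). *Given an object of size $s$ on $[m]$, a canonical copy and the coset of all isomorphisms onto it can be computed in time $2^{O(m)}s^{O(1)}$.*

If the power set of $X$ is definable, this running time is polynomial in the size of the input structure. Thus, once we have defined some copy of an object, we may pass to its canonical copy. The difficulty is to define any copy at all.

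## 3 Descriptive Complexity of Group Codes

### 3.1 Preliminaries

A *binary structure* on $X$ assigns a string to each pair in $X\times X$. Colorings of $X$ are a special case. A *labeling* assigns to each $x\in X$ a string, part of which describes a group $A_x$ on an initial segment of the integers. A *coset list* is a labeling together with a sequence of subsets of $\prod_x A_x$, each of which is empty or a left coset of a subgroup. Isomorphisms of coset lists are bijections of the ground sets that preserve the labels and each member of the sequence.

The goal of this section is the following.

**Theorem 3.1.** *Suppose that $X$, its power set, a labeling, and a sequence of subgroups $C_1,\dots,C_r\le\prod_x A_x$ are definable. Then a copy of this coset list is definable.*

Here the words of each $C_i$ form a definable set, and the letter $c_x$ is a definable function of $c$ and $x$.

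A *row action* of $\mathrm{Sym}(s)$ on $X$ is obtained by identifying a subset of $X$ with $[s]\times B$, permuting the first coordinate, and fixing all other points. Call $P\le\mathrm{Sym}(X)$ *swap-closed* if, for every row action with $s\ge5$, the inclusion $\mathrm{Alt}(s)\le P$ implies $\mathrm{Sym}(s)\le P$. Intersections of swap-closed groups are swap-closed.

**Lemma 3.2.** *The automorphism groups of binary structures and of coset lists are swap-closed.*

*Proof.* On any two points, a transposition of rows agrees with some even permutation of rows. This settles binary structures and labelings.

Now let $D$ be a coset of $K$ that is invariant under $\mathrm{Alt}(s)$. Then $K=D^{-1}D$ is invariant too. Write $d\in D$ as $(d_1,\dots,d_s;e)$, where $d_i$ is the part on row $i$ and $e$ is the rest. Comparing $d$ with its image under a $3$-cycle gives
$$u=(u_1,u_2,u_3,1,\dots,1;1)\in K,\qquad u_1=d_1^{-1}d_2 .$$
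Two rows of $u$ are equal, so every row permutation of $u$ lies in $K$. Multiplying $u$ by the inverse of $(1,u_2,u_3,u_1,1,\dots;1)$ gives $(u_1,1,1,u_1^{-1},1,\dots;1)\in K$. Hence also $(u_1,u_1^{-1},1,\dots,1;1)\in K$. Multiplying $d$ on the right by this element exchanges $d_1$ and $d_2$. So $D$ is invariant under a transposition. ∎

A *tree on $X$* is a rooted tree with labeled nodes and leaf set $X$. A *tree group* is the automorphism group of such a tree, acting on $X$. Equivalently, tree groups are built from the trivial group on one point by direct products and by wreath products with symmetric groups.

A tree is encoded by the binary structure that assigns to $(x,y)$ the sequence of labels from the root to the least common ancestor of $x$ and $y$. A copy of a definable tree with colored leaves is definable, by the usual bottom-up canonization.

**Lemma 3.3.** *If $P\le\mathrm{Sym}(X)$ is swap-closed, then $P_\kappa$ is a tree group for some coloring $\kappa\colon X\to[12]^2$.*

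*Proof.* We use induction on $|X|$, and may assume $P\neq1$. We claim that there is a nonempty $P$-invariant family $\Sigma$ of disjoint sets, each of size at least $2$, such that one of the following holds.

- (i) There is a coloring $\kappa_0\colon\bigcup\Sigma\to[12]$ such that, in $Q=P_{\kappa_0}$, the stabilizer of each $B\in\Sigma$ fixes $B$ pointwise.
- (ii) $\mathrm{Sym}(B)\le P$ for each $B\in\Sigma$. In this case put $Q=P$.

Let $M$ be a minimal normal subgroup of $P$. Suppose some nontrivial $M$-orbit $B$ has a $12$-coloring with trivial stabilizer in $P^B$. Then (i) holds for the $P$-translates of $B$.

Otherwise, by Thm. 2.1(a), every nontrivial $M$-orbit $B$ has $|B|\ge13$ and $M^B=\mathrm{Alt}(B)$. So $M$ is a direct power of some $\mathrm{Alt}(s)$, and its simple factors have disjoint supports. Each factor has the same number $\ell$ of nontrivial orbits, all of them natural. If $\ell=1$, then (ii) holds because $P$ is swap-closed.

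If $\ell\ge2$, the support of a factor is a grid. Its $\ell$ rows are the orbits of the factor, and its $s$ columns are the sets of points with equal stabilizer in the factor. The group $P$ permutes the grids, the rows, and the columns. If $\ell\le s$, color each grid with $0$ and $1$ so that its rows contain different numbers of ones. Then (i) holds with $\Sigma$ the set of all columns. If $\ell>s$, exchange the roles of rows and columns. This proves the claim.

Contract each $B\in\Sigma$ to a point. This gives a smaller set $\bar X$, on which $Q$ induces a group $\bar Q$. Choose a linear order on each $B$; in case (i), choose these orders $Q$-invariantly. In both cases $Q$ contains the order-preserving lift of every element of $\bar Q$. A row action on $\bar X$ with $\mathrm{Alt}(s)\le\bar Q$ therefore lifts to a row action on $X$ with $\mathrm{Alt}(s)\le Q$. As $Q$ is swap-closed, so is $\bar Q$. By induction, $\bar Q_{\bar\kappa}=\mathrm{Aut}(\bar T)$ for some coloring $\bar\kappa\colon\bar X\to[12]^2$ and some tree $\bar T$.

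Outside $\bigcup\Sigma$, let $\kappa=\bar\kappa$. In case (ii), give every point of $B$ the color $\bar\kappa(B)$. In case (i), let the first coordinate of $\kappa$ be $\kappa_0$. Let its second coordinate hold the two entries of $\bar\kappa(B)$ at the first two points of $B$, and be $1$ on the rest of $B$.

In both cases $P_\kappa$ is the preimage of $\bar Q_{\bar\kappa}$ in $Q$. To obtain a tree for it, attach the points of $B$ below the leaf $B$ of $\bar T$. Use new labels, which record the position in $B$ in case (i) and are all equal in case (ii). ∎

### 3.2 Main Results

For the rest of this section, the power set of $X$ is definable. Call an object $O$ *solved* if we have defined the canonical copy of $(O,\kappa)$ for every coloring $\kappa$ with $4\cdot144$ colors. These colorings are named by a bounded number of subsets. They suffice to encode a $144$-coloring together with two marked points.

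The next lemma replaces a solved object by a tree. This is what keeps the number of parameters from growing in our inductions.

**Lemma 3.4.** *Let $O$ be solved, with $\mathrm{Aut}(O)$ swap-closed. For a nonempty definable set of parameters, we can define a tree $T$ on $X$, a copy $\tilde T$ of $T$, and a copy $\tilde O$ of $O$, such that every isomorphism $T\to\tilde T$ takes $O$ to $\tilde O$.*

*Proof.* For each $144$-coloring $\kappa$, take the canonical copy $(\tilde O,\tilde\kappa)$ and compute its automorphism group $\Gamma$ by Thm. 2.2.

We can test whether $\Gamma$ is a tree group, and find a tree $\tilde T$ for it, in time $2^{O(m)}$. Let $\Gamma[Y]$ be the subgroup of elements supported in $Y$. For $|Y|>1$, it is a tree group on $Y$ exactly when, for some nonempty $Y_1\subsetneq Y$, it is $\Gamma[Y_1]\times\Gamma[Y\setminus Y_1]$ or $\Gamma[Y_1]\wr\mathrm{Sym}(s)$ with the smaller groups being tree groups. These conditions are tested by standard permutation group algorithms, so dynamic programming over $Y$ applies.

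The parameters are the colorings $\kappa$ that pass this test. At least one does, by Lem. 3.3. As $\mathrm{Aut}(\tilde T)=\Gamma$, all isomorphisms $(O,\kappa)\to(\tilde O,\tilde\kappa)$ pull $\tilde T$ back to the same tree $T$. They are exactly the isomorphisms $T\to\tilde T$.

It remains to define $T$. Its value at $(x,y)$ is the value of $\tilde T$ at any pair $(i,j)$ with $(\tilde O,\tilde\kappa,i,j)\cong(O,\kappa,x,y)$. We find such a pair by comparing canonical copies, which are available because $O$ is solved. ∎

Consequently, *a copy of $(T,O')$ yields a copy of $(O,O')$*, for any object $O'$. Indeed, compute an isomorphism from $\tilde T$ to the tree in the given copy, and transport $\tilde O$ along it.

**Lemma 3.5.** *Every definable binary structure $\mathcal B$ on $X$ can be solved.*

*Proof.* We solve all induced substructures $\mathcal B[Y]$, by induction on $|Y|$. The case $|Y|\le1$ is trivial. Given $Y$ and a coloring $\kappa$, take any $v\in Y$, and apply Lem. 3.4 to $\mathcal B[Y\setminus\{v\}]$. Color each leaf $y$ of the resulting tree by $(\mathcal B(v,y),\mathcal B(y,v),\kappa(y))$. A copy of this colored tree yields a copy of $\mathcal B[Y\setminus\{v\}]$ with this coloring. Adding $v$ gives a copy of $(\mathcal B[Y],\kappa)$.

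The canonical copies are stored in a table indexed by $(Y,\kappa)$, and each stage is defined from the previous one by the same formula. So this is a single FPC induction. ∎

**Lemma 3.6.** *If $O_1$ and $O_2$ are solved and have swap-closed automorphism groups, then $(O_1,O_2)$ can be solved.*

*Proof.* Let $T_1,T_2$ be the trees from Lem. 3.4. For each coloring $\kappa$, the triple $(T_1,T_2,\kappa)$ is a binary structure. Lem. 3.5 gives a copy of it, which yields a copy of $(O_1,O_2,\kappa)$. ∎

*Proof of Thm. 3.1.* By Lem. 3.2 and Lem. 3.6, a coset list whose members are solved can be solved by adding one member at a time. So it suffices to solve one subgroup $C$, together with the labeling. For $Z\subseteq X$ and $h\in C$, let
$$C(Z,h)=\{c\in C: c|_Z=h|_Z\}.$$
We solve these cosets by downward induction on $|Z|$. A single word, or the empty set, is solved by sorting the points. This covers $Z=X$.

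Otherwise, take any $x\notin Z$. Split $C(Z,h)$ into a list according to the letter at $x$, in the order of $A_x$. Each member is empty or has the form $C(Z\cup\{x\},h')$. So the list can be solved, and taking the union of its members solves $C(Z,h)$.

The table for this induction is indexed by $Z$, $h$, $x$, a position in the list, and a coloring. Thus it is again one FPC induction. It ends with $C(\emptyset,1)=C$. ∎

## 4 Ordering Minimal Normal Subgroups

We first deal with all non-Abelian composition factors at once.

**Lemma 4.1.** *Every group $G$ has elements $a,b$ with the following property. For every simple factor $S$ of every non-Abelian chief factor of $G$, the stabilizer of $S$ in $\langle a,b\rangle$ induces all inner automorphisms of $S$.*

*Proof.* We use induction on $|G|$. Let $N$ be a minimal normal subgroup, and choose $a,b$ that work for $G/N$. Multiplying them by elements of $N$ preserves this. Every chief factor of $G$ is $G$-isomorphic to $N$ or to a chief factor of $G/N$. So we may assume that $N$ is non-Abelian, and need only treat its simple factors.

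Consider an orbit of $\langle a,b\rangle$ on these factors, of size $t$, and its Schreier graph. The graph has $2t$ edges, and each carries an isomorphism between two factors. By multiplying $a$ and $b$ by elements of $N$, we can compose these isomorphisms with arbitrary inner automorphisms. We can do so independently on all edges of all orbits.

Choose a spanning tree rooted at a factor $S$, and two of the $t+1$ edges outside it. Their fundamental cycles give two elements of $\langle a,b\rangle$ that normalize $S$. We can vary the induced automorphisms independently over two cosets of $S$ in $\mathrm{Aut}(S)$. By the consequence of Thm. 2.1(b), some choice generates a group containing $S$. The other factors in the orbit follow by conjugation. ∎

Fix such $a,b$ as parameters. The group $\langle a,b\rangle$ is ordered by (D1). Hence every such $S$ is ordered: sort $s\in S$ by the first element of $\langle a,b\rangle$ that induces conjugation by $s$.

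Every component $L$ of a quotient of $G$ is then ordered as well. Indeed, $L/Z(L)$ is a simple factor of a chief factor. Commutators in $L$ depend only on cosets of $Z(L)$, and they generate $L$.

**Lemma 4.2.** *Let a definable group $H$ act transitively on $X$, and suppose that the simple factors of its non-Abelian chief factors are ordered. Then a linear order on $X$ is definable from some coloring of $X$ with a bounded number of colors.*

*Proof.* Assume $|X|>1$. Let $M$ be the socle of $H^X$, and let $B$ be an $M$-orbit, so $|B|\ge2$. We first order $B$ using a bounded number $q$ of colors.

The group $M^B$ is a direct product of simple groups, and the non-Abelian ones are ordered. Choose $x_0\in B$ and simple normal subgroups $S_1,\dots,S_l$ of $M^B$ such that the sets $B_j=S_1\cdots S_jx_0$ increase strictly from $B_0=\{x_0\}$ to $B_l=B$. Each $B_j$ is a block for $M^B$, so $|B_j|\ge2|B_{j-1}|$. Mark $x_0$, and color the *layer* $B_j\setminus B_{j-1}$ by the parity of $l-j$.

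This coloring determines the chain from the top down. The block $B_{j-1}$ is the smallest block containing $x_0$ and all points of $B_j$ whose parity differs from that of layer $j$. This is because these points, together with $x_0$, make up more than half of $B_{j-1}$. The smallest block containing a set $Y\ni x_0$ is definable: it is the component of $x_0$ in the graph with edges $\{gx_0,gy\}$, for $g\in M$ and $y\in Y$.

We now order the chain from the bottom up. Suppose $B_{j-1}$ is ordered and $S$ is an ordered group with $SB_{j-1}=B_j$. We extend the order to $B_j$ by sorting each new point by the least pair $(s,y)\in S\times B_{j-1}$ that produces it as $sy$. Marks in layer $j$ specify the extension as follows.

- If $S_j$ is Abelian, then $S_j=\langle s\rangle$ is central. Mark $sx_0$ with a special color. This determines $s$, since the center of a transitive group is semiregular.
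- If $S_j$ is non-Abelian, consider all non-Abelian simple factors $S$ with $SB_{j-1}=B_j$. They commute, and each acts faithfully and transitively on the translates of $B_{j-1}$ in $B_j$. There are at most two of them, because the centralizer of a transitive group is semiregular. If they give different orders, mark an ordered pair of points of the layer on which the orders disagree.

This orders $B$. We now show by induction that a coloring $X\to[q]^2$ orders $X$. Its first coordinate orders every $M$-orbit. Its second coordinate, read at the first two points of each orbit, gives a coloring of the set of orbits by $[q]^2$. By induction, a suitable such coloring orders the orbits, and hence $X$.

The decoding is one FPC loop. It maintains a partition of $X$, an order within each part, and a coloring of the parts. ∎

**Lemma 4.3.** *Let $F\le\mathrm{GL}(U)$ be a definable irreducible nilpotent group over $\mathbb F_p$. Then $U$ is ordered using a bounded number of parameters from $U$.*

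*Proof.* The center $Z$ acts without nonzero fixed vectors, and $U$ is homogeneous for $Z$. For $w\ne0$, let $K_w$ be the stabilizer of $w$ in the second center $Z_2(F)$. Then $[K_w,K_w]\le K_w\cap Z=1$. So $K_w\times Z$ is an Abelian normal subgroup of $F$, and the fixed space $U_1$ of $K_w$ is one of its homogeneous components. Thus $U$ is the direct sum of the translates of $U_1$, and $F^{U_1}$ is irreducible.

Choose $w$ with $|K_w|$ as large as possible. Then $K_{w'}=K_w$ for all nonzero $w'\in U_1$. If $K_w\ne1$, repeat the construction with $F^{U_1}$. We end at a subspace $W$ such that $U$ is the direct sum of the translates of $W$, and no nontrivial element of $Z_2(R)$ fixes a nonzero vector, where $R=F^W$. Any nonzero vector of $W$ defines the whole descending chain. So the decomposition is definable from one vector.

The group $R$ has no normal subgroup $C_r\times C_r$ with $r$ prime, since such a subgroup would lie in $Z_2(R)$. Hence each Sylow subgroup of $R$ is cyclic, dihedral, semidihedral, or generalized quaternion [Gor80, Thm. 5.4.10]. So $R$ is $2$-generated and has a cyclic normal subgroup of index at most $2$.

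The nontrivial subgroups of this cyclic group are normal in $R$, so they fix no nonzero vector. Hence stabilizers of nonzero vectors have order at most $2$, and some two vectors have trivial joint stabilizer. These two vectors and their images under two generators name the generators. By (D1), six vectors therefore order $R$ and $W$.

By (D4), six vectors of $U$ order all translates of $W$ at once. By Lem. 4.2 and (D4), boundedly many more vectors order the set of translates. This orders $U$. ∎

**Proposition 4.4.** *Every minimal normal subgroup $N$ of $G$ is ordered using $a$, $b$, and a bounded number of parameters from $N$.*

*Proof.* If $N$ is non-Abelian, its simple factors are ordered and $G$ permutes them transitively. So Lem. 4.2 and (D4) apply.

Now let $N$ be Abelian. View it as a faithful irreducible $\mathbb F_p$-module for $H=G/C_G(N)$. Put $R=F(H)E(H)$, so that $C_H(R)=Z(R)$. The group $H$ permutes the homogeneous components of $N$ for $R$ transitively. We order the set of these components by Lem. 4.2 and (D4). By (D4), we may also choose parameters independently in each component $W$.

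As $F(H)$ and $E(H)$ commute, $W$ is homogeneous for each of them. We proceed in three steps.

*Step 1: ordering $F(H)^W$.* One vector names an irreducible $F(H)$-submodule $U\le W$, and Lem. 4.3 orders $U$. The group $F(H)^W$ acts faithfully on $U$, so it is ordered.

*Step 2: ordering $E(H)^W$.* Let $L_1,\dots,L_t$ be the components of $H$ that act nontrivially on $W$. Each is ordered, so it suffices to order the set of them. Let $g_i$ be the first non-central element of $L_i$, and put $g_I=\prod_{i\in I}g_i$ for $I\subseteq[t]$. The set of these products is definable by multiplying in one factor at a time. We recover $I$ from $g_I$ as the set of components that $g_I$ does not centralize.

Let $U\le W$ be an irreducible $E(H)$-submodule, with endomorphism field $\mathbb K$. Then $U\cong U_1\otimes_{\mathbb K}\dots\otimes_{\mathbb K}U_t$, where $U_i$ is a nontrivial absolutely irreducible $\mathbb KL_i$-module. Since $L_i$ is quasisimple, $g_i$ is not a scalar on $U_i$. Choose $u_i\in U_i$ with $u_i$ and $g_iu_i$ independent, and put $v_0=u_1\otimes\dots\otimes u_t$. The $2^t$ vectors $g_Iv_0$ are linearly independent. Put
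$$v_1=\sum_{j=1}^t g_{[j]}v_0 .$$
A nonempty set $I$ is an initial segment of $[t]$ exactly when $v_1$ lies outside the span of $\{g_Jv_0:J\ne I\}$. So the parameters $v_0,v_1$ order the components.

*Step 3: ordering $W$.* Steps 1 and 2 order $R^W$ for every $W$, and hence they order $R$. Put $Z=Z(R)$. The group $H/Z$ acts faithfully on $R$, so it is ordered too.

The module $W$ is homogeneous for the Abelian group $Z$. So each nonzero vector generates an irreducible $Z$-submodule, which we call its *line*. Take a nonzero parameter $w\in W$. For $h\in H_W$, the line of $hw$ depends only on the coset $Zh$. These lines span $W$, because $H_W$ is irreducible on $W$.

Selecting lines greedily gives an ordered direct decomposition of $W$. One more parameter names a generator of each selected line. By (D1), $W$ is ordered, and therefore so is $N$. ∎

## 5 Descriptive Complexity of the Frattini Quotient

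To define $\Phi(G)$, we must decide whether certain extensions split. A complement need not be definable from few parameters, so we use cohomology.

**Lemma 5.1.** *Let $M\ne0$ be a definable Abelian normal subgroup of a definable group $K$. Suppose that $M$ is a direct sum of copies of a faithful irreducible $\mathbb F_p$-module for $H=K/M$. Then it is definable whether $M$ has a complement in $K$.*

*Proof.* Assume $H\ne1$, and let $S$ be a minimal normal subgroup of $H$. It has no nonzero fixed vectors in $M$. If $S$ is Abelian, its order is prime to $p$. Then $H^i(S,M)=0$ for all $i$. By the Lyndon–Hochschild–Serre spectral sequence, $H^2(H,M)=0$, and the extension splits.

Let $S$ be non-Abelian. Let $W$ be a homogeneous component of $M$ for $S$, and let $W'$ be the sum of the other components. The module $M$ is induced from the $H_W$-module $W$. By Shapiro's lemma, $K$ splits over $M$ exactly when $\hat K=K_W/W'$ splits over $W$.

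Let $L\trianglelefteq H_W$ be the product of the $j\ge1$ simple factors of $S$ that act nontrivially on $W$. None of these factors fixes a nonzero vector of $W$.

Suppose $j\ge3$. Over a splitting field, $W$ is a direct sum of tensor products of $j$ nontrivial irreducible modules. The Künneth formula gives $H^i(L,W)=0$ for $i\le2$. Hence $H^2(H_W,W)=0$, and the extension splits.

Suppose $j\le2$, so that $L$ is $4$-generated. Then $\hat K$ splits exactly when it has a subgroup $L_0$ that maps isomorphically onto $L$ and satisfies $W N_{\hat K}(L_0)=\hat K$. Indeed, any complement contains such an $L_0$. Conversely, $N_{\hat K}(L_0)\cap W=C_W(L)=0$, so $N_{\hat K}(L_0)$ is a complement. This condition is definable by quantifying over four generators of $L_0$. ∎

**Proposition 5.2.** *The subgroup $\Phi(G)$ is definable without parameters.*

*Proof.* We obtain $\Phi(G)$ by repeatedly factoring out all Abelian minimal normal subgroups that have no complement. So it suffices to define whether a given Abelian minimal normal subgroup $N$, of exponent $p$, has a complement.

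Put $C=C_G(N)$ and $H=G/C$. Consider the $\mathbb F_pH$-module $M_0=C/[C,C]C^p$. Let $M$ be its largest quotient that is a direct sum of copies of $N$. Then $M=M_0/JM_0$, where $J$ is the annihilator of $N$ in $\mathbb F_pH$. For $m\in M_0$, the submodule $Jm$ is the intersection of the kernels of all homomorphisms from the cyclic module generated by $m$ to $N$. So $M$ is definable, by (D3).

For a submodule $U\le M$, write $\tilde U$ for its preimage in $C$. We claim that $N$ has a complement exactly when some $U$ generated by at most $19$ elements satisfies
$$N\not\le\tilde U\qquad\text{and}\qquad G/\tilde U\text{ splits over }M/U. \tag{$*$}$$
This condition is definable by Lem. 5.1, so the claim proves the proposition.

Suppose $(*)$ holds. The image of $N$ is a direct summand of the semisimple module $M/U$. So it has a complement in $G/\tilde U$, whose preimage is a complement to $N$ in $G$.

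For the converse, let $\xi\in H^2(H,M)$ be the class of the extension of $M$ by $H$ that comes from $G$. Put $\mathbb K=\mathrm{End}_H(N)$. Let $\Psi$ be the kernel of the $\mathbb K$-linear map
$$\mathrm{Hom}_H(M,N)\to H^2(H,N),\qquad \psi\mapsto\psi_*\xi ,$$
and put $U=\bigcap_{\psi\in\Psi}\ker\psi$. Then $G/\tilde U$ splits over $M/U$.

Moreover, $U\cong N^u$, where $u$ is the codimension of $\Psi$. By Thm. 2.1(c), $u\le18.5\dim_{\mathbb K}N$. A direct sum of $\dim_{\mathbb K}N$ copies of $N$ is cyclic, so $U$ is generated by $19$ elements.

Finally, if $K$ is a complement to $N$, then $C=N\times(K\cap C)$ and $K\cap C\trianglelefteq G$. The projection onto $N$ gives an element of $\Psi$ that is the identity on $N$. So $N\not\le\tilde U$. ∎

*Proof of Thm. 1.1.* By Prop. 5.2, we may assume $\Phi(G)=1$. Put $A=F(G)$, and write $G=A\rtimes K$. The subgroup $C_K(\mathrm{Soc}(G))$ is normal in $G$ and meets the socle trivially, so it is trivial. Thus $C_G(\mathrm{Soc}(G))=A$.

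Write $\mathrm{Soc}(G)=\prod_{x\in X}M_x$, where the $M_x$ are the non-Abelian minimal normal subgroups and the homogeneous components of $A$. By (D4), the power set of $X$ is definable, and one parameter names a minimal normal subgroup $N_x\le M_x$ for every $x$. By Prop. 4.4 and (D4), boundedly many further parameters order all the $N_x$ simultaneously. It is definable whether a choice of parameters achieves this.

Identify each $N_x$ with an initial segment of the integers. Let $A_x$ be the permutation group that $G$ induces on it, with its elements numbered lexicographically. Label $x$ by the multiplication table of $N_x$, by the permutation group $A_x$, and by $|M_x|$. The image $C$ of $G$ in $\prod_xA_x$ is isomorphic to $G/A$.

By Thm. 3.1, a copy of this labeled code is definable. The copy specifies $G/A$, each irreducible summand of $A$ with its action, and the multiplicity of that summand. From these we compute $A\rtimes(G/A)\cong G$ in polynomial time. ∎

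*Proof of Cor. 1.2.* Part (a) follows from the connection between FPC and the pebble game. If $\Phi(G)=1$ and WL does not distinguish $G$ from $H$, then $|H|=|G|$ and $H/\Phi(H)\cong G$. So $H\cong G$, which is (b). The last claim follows by applying the Immerman–Vardi theorem to the ordered copy. ∎

## 6 Groups with Abelian Sylow Subgroups

We need one standard fact about coprime modules (see [Ser77, §15.5]). If $p\nmid|Q|$, then $\mathbb Z_p[Q]$ is a product of matrix rings over unramified extensions of the $p$-adic integers $\mathbb Z_p$. Hence every finite $\mathbb Z_p[Q]$-module $P$ is a direct sum of modules $I(\chi,j)$, with $\chi$ irreducible and $j\ge1$. Here $I(\chi,j)$ is projective over $(\mathbb Z/p^j)[Q]$ and has $j$ composition factors, all isomorphic to $\chi$. In particular, $P$ is determined by the composition factors of its submodules $P[p^j]=\{v:p^jv=0\}$, counted with multiplicity.

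*Proof of Thm. 1.4(a).* Let $G$ have Abelian Sylow subgroups. This property is definable, as it says that all $2$-generated subgroups of prime power order are Abelian. We attach definable data to $G$, and show that they determine $G$ among such groups.

*The data.* Put $F=F(G)$, which is Abelian, and $\bar G=G/F$. For each prime $p$ dividing $|G|$, let $G_p=G/O_{p'}(F)$. Then $G$ is the fiber product of the groups $G_p$ over $\bar G$.

Fix $p$. Let $A$ be the image of $F$ in $G_p$. Let $K\trianglelefteq G_p$ be generated by the $p$-elements, and let $\bar K=K/A$. Put
$$Q=G_p/K=\bar G/\bar K,\qquad P=K/[K,K],\qquad \bar P=\bar K/[\bar K,\bar K],$$
and let $\pi\colon P\to\bar P$ be the natural surjection of $\mathbb Z_p[Q]$-modules. Note that $\bar K$, $Q$, and $\bar P$ depend only on $\bar G$.

The subgroup $A$ lies in every Sylow $p$-subgroup, so it is central in $K$. By transfer, $A\cap[K,K]=1$ [Isa08, Thm. 5.3]. Therefore $G_p$ is the fiber product of $\bar G$ and $G_p/[K,K]$ over $\bar G/[\bar K,\bar K]$. By the Schur–Zassenhaus theorem, the last two groups are $P\rtimes Q$ and $\bar P\rtimes Q$, and any complement in the second lifts to a complement in the first. So the extension $G_p\to\bar G$ is determined by $\pi$, up to module isomorphisms that induce the identity on $\bar P$.

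Now form the labeled code $C\cong\bar G$ for $G/\Phi(G)$, as in the proof of Thm. 1.1. Extend it in two ways, for all $p$ and all $j\le\log_2|G|$.

- Append the subgroup of $C$ that corresponds to the preimage of $\pi(P[p^j])$ in $\bar K$.
- If $N_x$ is an Abelian $p$-group, add to the label of $x$ the multiplicity of $N_x$ as a composition factor of $P[p^j]$.

The multiplicities are definable by (D3), since the layers $P[p^i]/P[p^{i-1}]$ are semisimple. By Thm. 3.1, a copy of the extended list is definable.

*The data determine $G$.* Suppose that $G^*$ has Abelian Sylow subgroups and yields the same copy. We may identify $\bar G^*$ with $\bar G$ so that the modules $N_x$, the appended subgroups, and the multiplicities all agree. Fix $p$. It suffices to find an isomorphism $P\to P^*$ that carries $\pi$ to $\pi^*$.

We have $\pi(P[p^j])=\pi^*(P^*[p^j])$ for all $j$. By projectivity, the restriction of $\pi$ to each summand $I(\chi,j)$ lifts to $P^*[p^j]$. This gives $f\colon P\to P^*$ with $\pi^*f=\pi$. Symmetrically, there is $g\colon P^*\to P$ with $\pi g=\pi^*$.

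Apply Fitting's lemma to $gf$ and $fg$. We get $P=P_1\oplus P_0$ and $P^*=P_1^*\oplus P_0^*$, with these maps invertible on the first summands and nilpotent on the second. Then $f$ restricts to an isomorphism $P_1\to P_1^*$, and $\pi(P_0)=\pi^*(P_0^*)=0$. It remains to show that $P_0\cong P_0^*$.

Let $\chi$ be a composition factor of $P_0$. Then $\chi$ is a quotient of $P_0$, and $P_0$ lies in $\ker\pi$, which is the image of $F$. So $G$ maps onto $\chi\rtimes Q$, with $F$ mapping onto $\chi$. As $\chi$ has a complement there, $\Phi(G)$ maps trivially. Thus $\chi$ is a quotient of the semisimple module $F/\Phi(G)$, and so $\chi\cong N_x$ for some $x$. The same holds for the composition factors of $P_0^*$.

For every such $\chi$, the labels show that its multiplicities in $P[p^j]$ and $P^*[p^j]$ agree. Subtracting the contributions of $P_1\cong P_1^*$ gives $P_0\cong P_0^*$. ∎

## 7 Lower Bounds

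Fix $p$ and $d\ge264$. Put $U=\mathbb F_p^d$, $S=\mathbb F_p^{3d}$, and $W=\mathbb F_p^{33}$. A bilinear map $\beta\colon U\times S\to W$ corresponds to the linear map
$$\beta^*\colon U\otimes W^*\to S^*,\qquad u\otimes\lambda\mapsto\lambda\circ\beta(u,\cdot).$$

**Lemma 7.1.** *There is a $\beta$ such that $\dim(\ker\beta^*\cap(A\otimes W^*))\le\frac12\dim A$ for every $A\le U$ with $\dim A\le d/66$.*

*Proof.* Choose $\beta^*$ uniformly at random. Fix $1\le a\le d/66$, and put $j=\lfloor a/2\rfloor+1$. There are at most $p^{ad+33aj}\le p^{5jd/2}$ pairs consisting of an $a$-dimensional $A\le U$ and a $j$-dimensional subspace of $A\otimes W^*$. Each such subspace lies in $\ker\beta^*$ with probability $p^{-3jd}$. So the total probability of failure is at most $(d/66)p^{-d/2}<1$. ∎

Fix such a $\beta$. For a bilinear map $\xi\colon U\times U\to W$, let $G_\xi$ be the set $U\times S\times W$ with the product
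$$(u,s,w)(u',s',w')=\bigl(u+u',\ s+s',\ w+w'+\beta(u,s')+\xi(u,u')\bigr).$$
This group has class $2$. Its exponent is $p$ for odd $p$, and divides $4$ for $p=2$. Lem. 7.1 with $\dim A=1$ shows that $\beta(u,\cdot)$ is onto for $u\ne0$. So $W=[G_\xi,G_\xi]=\Phi(G_\xi)$.

Let $b_\xi$ be the commutator map on $V=U\oplus S$. There are $p^{33\binom d2}$ different maps $b_\xi$. The orbit of $b_0$ under $\mathrm{GL}(V)\times\mathrm{GL}(W)$ has size at most $p^{16d^2+33^2}$, which is smaller. Fix $\xi$ with $b_\xi$ outside this orbit. Then $G_\xi\not\cong G_0$, and these are the groups of Thm. 1.5.

*Proof of Thm. 1.5(a).* Put $k=\lfloor d/264\rfloor$. Call $t\in U\otimes U\otimes W^*$ *skew* if exchanging the two factors $U$ negates it. Its *support* is the least $B\le U$ with $t\in U\otimes B\otimes W^*$. By skewness, $t\in B\otimes B\otimes W^*$. Define a linear map $\partial$ into $U\otimes S^*$ by
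$$\partial(u\otimes u'\otimes\lambda)=u'\otimes\beta^*(u\otimes\lambda).$$

Suppose that $t$ is skew, with support $B$ of dimension at most $4k$. Expand $t$ along a basis of $B$ in the second factor. The coefficients are $\dim B$ linearly independent elements of $B\otimes W^*$. So Lem. 7.1 gives
$$\operatorname{rank}(\partial t)\ge\tfrac12\dim B. \tag{$**$}$$

For $A\le U$ with $\dim A\le k$, let $L(A)$ be the set of skew $t$ that have support of dimension at most $4k$ and satisfy $\partial t\in A\otimes S^*$. By $(**)$, all these supports in fact have dimension at most $2k$. Hence $L(A)$ is a subspace. Also by $(**)$, $\partial$ is injective on it.

View a linear map $\phi\colon A\to S$ as a functional on $A\otimes S^*$, and $\xi$ as a functional on $U\otimes U\otimes W^*$. Call $\phi$ *admissible* if $\langle\phi,\partial t\rangle=\langle\xi,t\rangle$ for all $t\in L(A)$. The zero map on $A=0$ is admissible, and restrictions of admissible maps are admissible.

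An admissible map on $A$ also extends to one on any $A'\ge A$ of dimension at most $k$. Indeed, the functionals prescribed on $A\otimes S^*$ and on $\partial L(A')$ agree on the intersection of these spaces, which is $\partial L(A)$.

Let $\phi$ be admissible, and put $\gamma(u,u')=\beta(u,\phi u')-\xi(u,u')$ on $A$. Every skew $t\in A\otimes A\otimes W^*$ lies in $L(A)$, so $\langle\gamma,t\rangle=0$. Thus $\gamma$ is symmetric, and it is alternating if $p=2$. In either case there is a map $\theta\colon A\to W$ with
$$\theta(u+u')-\theta(u)-\theta(u')=\gamma(u,u').$$
Two such maps differ by a linear map. So $\theta$ extends whenever $\phi$ is extended admissibly. A direct calculation shows that
$$(u,s,w)\mapsto(u,\ s+\phi u,\ w+\theta(u))$$
is an isomorphism between the subgroups $A\times S\times W$ of $G_\xi$ and of $G_0$.

Duplicator maintains such an isomorphism, where $A$ is spanned by the $U$-coordinates of the pebbled elements. When Spoiler lifts a pebble, she restricts it, so that $\dim A\le k-1$. For each $u\in U$, she chooses an extension to $A+\langle u\rangle$, and uses it on the fiber $\{u\}\times S\times W$. She thereby acts by a translation on each fiber, so her map is a bijection. Whichever element Spoiler pebbles, the invariant is maintained. ∎

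*Proof of Thm. 1.5(b).* In $17$ rounds, Spoiler pebbles a basis of $W\le G_0$. If he has not yet won, the pebbles define an embedding $\tau\colon W\to G_\xi$. Let $f\colon G_0\to G_\xi$ be Duplicator's next bijection. If $[f(x),f(y)]\ne\tau([x,y])$ for some $x,y$, then Spoiler pebbles $(x,y)$ and wins.

Suppose there is no such pair. Then $\tau(W)=W$. Since commutators are bilinear and $f$ is onto, $f(xy)^{-1}f(x)f(y)$ is central for all $x,y$. So $f$ induces an isomorphism between the quotients of $V$ by the radicals of $b_0$ and $b_\xi$. Together with $\tau$, it carries one commutator map to the other. It lifts to an element of $\mathrm{GL}(V)$, which contradicts the choice of $\xi$. ∎

*Proof of Thm. 1.4(b).* The class $\mathcal V$ contains a non-Abelian $p$-group, and hence a $p$-group $P$ of class exactly $2$. We show that $G_0,G_\xi\in\mathcal V$ for every $d$.

In groups of class $2$, every word can be written as $\prod_i x_i^{a_i}\prod_{i<j}[x_i,x_j]^{b_{ij}}$. Suppose it is a law of $P$. Setting all but one variable to $1$ shows that each $a_i$ is a multiple of the exponent of $P$. That exponent is divisible by $p$, and by $4$ if $p=2$. Setting all but two variables to $1$ then shows that $p\mid b_{ij}$.

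So every law of $P$ holds in $G_0$ and $G_\xi$. By Birkhoff's theorem, both groups are quotients of subgroups of a finite direct power of $P$, and so they lie in $\mathcal V$. Thm. 1.5(a) now gives the lower bound $\Omega(\log n)$. The upper bound holds for all groups. ∎

## 8 Conclusion

We showed that FPC canonizes every finite group modulo its Frattini subgroup, and that a Frattini subgroup of constant order can already force logarithmic WL-dimension. We also classified the pseudovarieties of bounded WL-dimension. We did not compute the constant in Cor. 1.2, and several other questions remain.

**Question 8.1.** Can the groups with $\Phi(G)=1$ be identified with $O(1)$ pebbles in polylogarithmically many rounds of the 1-ary game?

**Question 8.2.** Is the WL-dimension bounded on groups whose Frattini subgroup is cyclic?

**Question 8.3.** Does Spoiler win the 2-ary game with a number of pebbles that depends only on $|\Phi(G)|$?
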